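# A Short Derivation of the Time-Dependent Hartree-Fock Equation with Coulomb Two-Body Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Fröhlich and Knowles that $N$ fermions with Coulomb interaction of strength $1/N$, started in an arbitrary Slater determinant, follow the Hartree-Fock equation as $N\to\infty$. The Pauli principle makes the interaction of a typical pair negligible, so that the Schrödinger and Hartree-Fock evolutions both approach the free one. The proof uses no series expansion and no regularity of the orbitals, and gives an error $O(N^{-1/12})$ at every fixed time.

## 1. Introduction

Time-dependent Hartree-Fock theory replaces the Schrödinger equation for $N$ fermions with $N$ coupled one-particle equations. For coupling constant $1/N$, this was justified by Bardos, Golse, Gottlieb and Mauser [2] for bounded interactions, and by Fröhlich and Knowles [7] for the Coulomb interaction. The theorem of [7] asks only that the initial orbitals be orthonormal in $L^2$. Its proof combines the graph expansion of [8], a second expansion for the Hartree-Fock flow, a comparison of the two, and an iteration in time. Our purpose is to prove the same theorem without expansions.

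The Hamiltonian, self-adjoint on the antisymmetric functions in $H^2(\mathbb R^{3N})$, is
$$
H_N=\sum_{i=1}^N h_i+\frac1N\sum_{i<j}w(x_i-x_j),\qquad h=-\Delta,\qquad w(x)=\frac{\kappa}{|x|},
$$
where $\kappa\neq0$ has either sign. We compare $e^{-itH_N}\varphi_1\wedge\dots\wedge\varphi_N$ with $\varphi_1(t)\wedge\dots\wedge\varphi_N(t)$, where
$$
i\partial_t\varphi_i=h\varphi_i+\frac1N\sum_{j=1}^N\Big((w*|\varphi_j|^2)\varphi_i-(w*(\varphi_i\bar\varphi_j))\varphi_j\Big).\tag{1.1}
$$
We show that the $p$-particle marginals of both states are close in trace norm to those of the freely evolved determinant.

The counting method of Petrat and Pickl [14] and of Bach et al. [1] also avoids expansions. Their results concern the one-particle marginal and require bounds on the energy or the density, so they do not contain the theorem of [7]. The result closest to ours is [14, Proposition 2.2]: for $\kappa>0$ and energy $o(N^{5/3})$, the one-particle marginal evolves freely in the limit. Free behaviour in this scaling was anticipated in [5]. In the semiclassical scaling, studied for instance in [5, 16], the interaction does survive the limit, and our argument does not apply.

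The proof has three steps.

- (a) The time integral of $w^2$ along the free motion of a pair is an average $K$ of reflections.
- (b) The expectation of $K$ in a Slater determinant is small, because a product of three reflections generically fixes no nonzero vector.
- (c) This smallness persists under both interacting evolutions. By antisymmetry, the perturbation felt by one pair is bounded by the interaction within that same pair, so Duhamel's formula closes after one step.

Step (a) is an exact form of the smoothing estimate of Kato and Yajima [10] and Simon [17], which was applied to mean-field limits in [8]. We do not claim it as new. It is of the same kind as the bilinear identities of [13, 15, 4], and averages of reflections appear in the first Born term of the wave operator [3]. Step (b) could be deduced from the Strichartz inequality for orthonormal functions [6], but we give a direct argument. Step (c) is related to the use of smooth operators for weakly coupled $N$-body systems by Iorio and O'Carroll [9].

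Sections 2 and 3 fix notation, Section 4 states the result, and Section 5 proves it. Appendix A solves the Cauchy problem for (1.1). Appendix B, which is not needed for the main result, treats the more general potentials mentioned in [7].

### Conventions

We write $\mathcal H=L^2(\mathbb R^3)$, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms. Multiplication by $w(x_i-x_j)$ is denoted by $W_{ij}$, and $W=W_{12}$. The measure $d\omega$ on $S^2$ has total mass one. We assume $N\ge\max(p,2)$ and $t\geq0$; negative times follow by complex conjugation.

The letter $\mathcal K$ denotes an auxiliary separable Hilbert space. The *marginal* of $u\in\mathcal H^{\otimes p}\otimes\mathcal K$ is $\operatorname{Tr}_{\mathcal K}|u\rangle\langle u|$. The marginals of two unit vectors $u,u'$ differ by at most $2\|u-u'\|$ in trace norm.

An equation $i\partial_tu=Au+F$, with $A$ self-adjoint, always means that $F$ is locally integrable in time and
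$$
u(t)=e^{-itA}u(0)-i\int_0^te^{-i(t-s)A}F(s)\,ds.
$$
We call $F$ the *source*.

## 2. The Hartree-Fock equation

Collect the orbitals into the unit vector $\Phi=N^{-1/2}(\varphi_1,\dots,\varphi_N)\in\mathcal H\otimes\mathbb C^N$. Then (1.1) becomes
$$
i\partial_t\Phi=h\Phi+G,\qquad G=\mathcal G(\Phi,\Phi,\Phi),\tag{2.1}
$$
where
$$
\mathcal G(\Phi,\Phi',\Phi'')_i(x)=\sum_j\int dy\;\overline{\Phi_j(y)}\,w(x-y)\big(\Phi'_i(x)\Phi''_j(y)-\Phi'_i(y)\Phi''_j(x)\big).
$$
The Cauchy-Schwarz inequality in $(j,y)$ gives
$$
\|\mathcal G(\Phi,\Phi',\Phi'')\|\le2\|\Phi\|\,\|W(\Phi'\otimes\Phi'')\|.\tag{2.2}
$$
Equation (2.1) has a unique global solution for $L^2$ data, and the orbitals remain orthonormal. This is due to Zagatti [18]; Appendix A contains a short proof.

## 3. Slater determinants

For $I=\{i_1<\dots<i_p\}$ let $\varphi_I=\varphi_{i_1}\wedge\dots\wedge\varphi_{i_p}$, normalized to one. The $p$-particle marginal of $\varphi_1\wedge\dots\wedge\varphi_N$ is
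$$
\binom Np^{-1}\sum_{|I|=p}|\varphi_I\rangle\langle\varphi_I|.\tag{3.1}
$$
For $p=1$ this is $\gamma=\frac1N\sum_i|\varphi_i\rangle\langle\varphi_i|$, which is also the marginal of $\Phi$. The Pauli principle enters through
$$
\|\gamma\|_2^2=\frac1N.\tag{3.2}
$$
For $p=2$, the sum in (3.1) is a projection below $N^2\gamma\otimes\gamma$. Hence the two-particle marginal is at most $\frac{2N}{N-1}\gamma\otimes\gamma\le4\gamma\otimes\gamma$.

## 4. The limit and main result

Let $\varphi_1,\dots,\varphi_N\in\mathcal H$ be orthonormal; they may depend on $N$. Let $\varphi_i(t)$ solve (1.1) with these data, and set
$$
\Psi_N(t)=e^{-itH_N}\varphi_1\wedge\dots\wedge\varphi_N,\qquad\tilde\Psi_N(t)=\varphi_1(t)\wedge\dots\wedge\varphi_N(t).
$$
Their $p$-particle marginals are denoted by $\Gamma^{(p)}_N(t)$ and $\tilde\Gamma^{(p)}_N(t)$. For a bounded operator $a$ on $\bigwedge^p\mathcal H$, put
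$$
\widehat{\mathbb A}_N(a)=\frac{p!}{N^p}\binom Np\,P_-(a\otimes1)P_-,
$$
where $P_-$ projects onto $\bigwedge^N\mathcal H$. The following two statements contain Theorems 6.1 and 6.2 of [7].

**Theorem 4.1.** *For all $p\in\mathbb N$, $t\in\mathbb R$ and bounded $a$,*
$$
\big\langle\Psi_N(t),\widehat{\mathbb A}_N(a)\Psi_N(t)\big\rangle-\big\langle\tilde\Psi_N(t),\widehat{\mathbb A}_N(a)\tilde\Psi_N(t)\big\rangle\longrightarrow0\qquad(N\to\infty).
$$

**Theorem 4.2.** *For all $p\in\mathbb N$ and $t\in\mathbb R$,*
$$
\big\|\Gamma_N^{(p)}(t)-\tilde\Gamma_N^{(p)}(t)\big\|_1\le12\,p\,e^{70\kappa^2|t|}\,N^{-1/12}.
$$

**Remark 4.3.** The rate indicated in [7] is $N^{-\beta(t)}$, with $\beta(t)\to0$ as $t\to\infty$ and $\beta=1$ for short times. Our exponent is independent of time, but we do not recover the short-time rate $1/N$. We also do not discuss the Egorov-type formulation of [7].

**Remark 4.4.** With $m$ spin states, the operator $K$ below acts trivially on the spin. One applies Lemma 5.2 to the spatial marginal of $\gamma$, for which (3.2) becomes $\|\gamma\|_2^2\le m/N$. The proof is otherwise unchanged.

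## 5. Proof of Theorems 4.1 and 4.2

### 5.1. The smoothing identity

Use the pair coordinates $X=(x_1+x_2)/2$ and $x=x_1-x_2$. For $R\in O(3)$ define the unitary operator $(U_Ru)(X,x)=u(X,Rx)$. Let $R_\omega=1-2\omega\omega^T$ be the reflection in the plane $\omega^\perp$, and set
$$
K=\int d\omega\;U_{R_\omega},\qquad c=|\kappa|\sqrt{\pi/2}.
$$

**Lemma 5.1.** *For $u\in\mathcal H^{\otimes2}\otimes\mathcal K$,*
$$
\int_{\mathbb R}dt\;\big\|We^{-it(h_1+h_2)}u\big\|^2=c^2\langle u,Ku\rangle.\tag{5.1}
$$
*In particular, $0\le K\le1$.*

*Proof.* Let $\psi$ be a Schwartz function on $\mathbb R^3$, with unitary Fourier transform $\hat\psi$. Since $\int|x|^{-2}e^{-ik\cdot x}dx=2\pi^2/|k|$,
$$
\big\||x|^{-1}e^{it\Delta}\psi\big\|^2=\frac1{4\pi}\int d\xi\,d\eta\;e^{it(\xi^2-\eta^2)}\,\frac{\overline{\hat\psi(\xi)}\,\hat\psi(\eta)}{|\xi-\eta|}.
$$
Substitute $\xi=\zeta+(s+r)\omega$ and $\eta=\zeta+(s-r)\omega$, where $r,s\in\mathbb R$ and $\zeta\perp\omega$. The right-hand side becomes
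$$
2\int d\omega\int dr\,|r|\int ds\;e^{4itrs}f_\omega(r,s),\qquad f_\omega(r,s)=\int_{\omega^\perp}d\zeta\;\overline{\hat\psi(\zeta+(s+r)\omega)}\,\hat\psi(\zeta+(s-r)\omega).
$$
The function $f_\omega$ is Schwartz, uniformly in $\omega$, so we may integrate over $t$ before $r$ and $\omega$. Fourier inversion gives
$$
\int dt\;\big\||x|^{-1}e^{it\Delta}\psi\big\|^2=\pi\int d\omega\int dr\;f_\omega(r,0)=\pi\int d\omega\;\langle\psi,\psi\circ R_\omega\rangle.
$$
This extends to $L^2$ by density, and to vector-valued $\psi$ by summing over components. Finally, $h_1+h_2=-2\Delta_x-\frac12\Delta_X$. The motion in $X$ commutes with $W$ and drops out of the norm, and the factor $2$ halves the time integral. ∎

Consequently, if $i\partial_tu=(h_1+h_2)u+F$, then Minkowski's inequality yields
$$
\|Wu\|_{L^2(0,t)}\le c\,\langle u(0),Ku(0)\rangle^{1/2}+c\int_0^t\|F\|.\tag{5.2}
$$

### 5.2. The Pauli principle

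**Lemma 5.2.** $\operatorname{Tr}(K\,\gamma\otimes\gamma)\le\pi^{1/3}N^{-1/6}$.

*Proof.* For $R\in O(3)$ we have, in terms of the kernel of $\gamma$,
$$
\operatorname{Tr}(U_R\,\gamma\otimes\gamma)=\int dX\,dx\;\gamma\big(X+\tfrac{Rx}2;X+\tfrac x2\big)\,\gamma\big(X-\tfrac{Rx}2;X-\tfrac x2\big).
$$
Both maps $(X,x)\mapsto(X\pm Rx/2,\,X\pm x/2)$ have Jacobian $J=|\det\frac{1-R}2|$. By Cauchy-Schwarz, (3.2), and the unitarity of $U_R$,
$$
|\operatorname{Tr}(U_R\,\gamma\otimes\gamma)|\le\min\Big(1,\frac1{NJ}\Big).\tag{5.3}
$$
A single reflection has $J=0$, so we pass to $K^3$. This is the average of $U_R$ over $R=R_{\omega_1}R_{\omega_2}R_{\omega_3}$. For such $R$, telescoping gives
$$
\frac{1-R}2=\omega_1\omega_1^T+(R_{\omega_1}\omega_2)\,\omega_2^T+(R_{\omega_1}R_{\omega_2}\omega_3)\,\omega_3^T.
$$
The matrix $(\omega_1,R_{\omega_1}\omega_2,R_{\omega_1}R_{\omega_2}\omega_3)$ arises from $(\omega_1,\omega_2,\omega_3)$ by adding multiples of earlier columns to later ones. Hence
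$$
J=\det(\omega_1,\omega_2,\omega_3)^2=z^2\sin^2\theta.
$$
Here $\theta$ is the angle between $\omega_1$ and $\omega_2$, and $z$ is the component of $\omega_3$ normal to both. Given $\omega_1$ and $\omega_2$, the variable $|z|$ is uniform on $[0,1]$.

Since $K\ge0$, Jensen's inequality and (5.3) now give
$$
\big(\operatorname{Tr}K\,\gamma\otimes\gamma\big)^3\le\operatorname{Tr}\big(K^3\,\gamma\otimes\gamma\big)\le\int_0^\pi\frac{\sin\theta\,d\theta}2\int_0^1dz\,\min\Big(1,\frac1{Nz^2\sin^2\theta}\Big)\le\frac\pi{\sqrt N},
$$
where we used $\int_0^\infty\min(1,\delta^2/z^2)\,dz=2\delta$. ∎

### 5.3. Propagation of smallness

We need the following form of Grönwall's lemma.

**Lemma 5.3.** *Let $f\ge0$ be integrable on $[0,T]$, and suppose that $\|f\|_{L^2(0,t)}\le y(t):=a+b\int_0^tf$ for $t\le T$, where $a,b>0$. Then $y(T)\le2^{1+4b^2T}a$.*

*Proof.* If $0\le t-s\le1/(4b^2)$, Cauchy-Schwarz gives $y(t)-y(s)\le b\sqrt{t-s}\,y(t)\le y(t)/2$. Thus $y$ at most doubles on each interval of this length. ∎

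The next lemma serves for both evolutions. In it, $\gamma$ refers to the initial orbitals.

**Lemma 5.4.** *Let $u(t)\in\mathcal H^{\otimes2}\otimes\mathcal K$ solve $i\partial_tu=(h_1+h_2)u+F$. Suppose that $\|F\|\le4\|Wu\|$ for almost all times, and that the marginal of $u(0)$ is at most $4\gamma\otimes\gamma$. Then*
$$
\int_0^t\|Wu\|\le\varepsilon_N(t):=2e^{70\kappa^2t}N^{-1/12}.
$$

*Proof.* By (5.2), $f=\|Wu\|$ is locally square integrable. By (5.2) and Lemma 5.2, it satisfies the hypothesis of Lemma 5.3 with $a=2c\,\pi^{1/6}N^{-1/12}$ and $b=4c$. Therefore
$$
\int_0^tf\le\pi^{1/6}\,2^{32\pi\kappa^2t}\,N^{-1/12}\le\varepsilon_N(t).\qquad∎
$$

### 5.4. Convergence of both time evolutions to the free one

Let $\Gamma^{(p)}_{\rm free}(t)$ be the $p$-particle marginal of $e^{-ith}\varphi_1\wedge\dots\wedge e^{-ith}\varphi_N$.

**Lemma 5.5.** $\|\Gamma_N^{(p)}(t)-\Gamma^{(p)}_{\rm free}(t)\|_1\le2p\,\varepsilon_N(t)$.

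*Proof.* The left-hand side is continuous in the orbitals, so we may take them in $H^2$. Then $\Psi_N(t)$ is continuous in $H^2$, and each $W_{ij}\Psi_N(t)$ is continuous in $L^2$ by Hardy's inequality.

Let $H'_p$ be the sum of those terms of $H_N$ that involve none of $x_1,\dots,x_p$, and put
$$
u_p(t)=e^{itH'_p}\Psi_N(t)\in\mathcal H^{\otimes p}\otimes\mathcal H^{\otimes(N-p)}.
$$
Since $H_p'$ acts only on the second factor, the marginal of $u_p(t)$ is $\Gamma_N^{(p)}(t)$, and $\|Wu_2\|=\|W\Psi_N\|$. Moreover,
$$
i\partial_tu_p=(h_1+\dots+h_p)u_p+F_p,\qquad F_p=e^{itH_p'}\,\frac1N\sum_{i\le p}\sum_{j>i}W_{ij}\Psi_N.
$$
The sum has at most $pN$ terms. By antisymmetry each has norm $\|W\Psi_N\|$, so that
$$
\|F_p\|\le p\,\|Wu_2\|.
$$
For $p=2$ this shows that Lemma 5.4 applies to $u_2$; the condition on $u_2(0)$ was checked in Section 3. For general $p$ it follows that
$$
\big\|u_p(t)-e^{-it(h_1+\dots+h_p)}u_p(0)\big\|\le\int_0^t\|F_p\|\le p\,\varepsilon_N(t).
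$$
Taking marginals proves the claim. ∎

**Lemma 5.6.** $\|\tilde\Gamma_N^{(p)}(t)-\Gamma^{(p)}_{\rm free}(t)\|_1\le4p\,\varepsilon_N(t)$.

*Proof.* The vector $u=\Phi\otimes\Phi$ has initial marginal $\gamma\otimes\gamma$, and solves $i\partial_tu=(h_1+h_2)u+F$ with $F=G\otimes\Phi+\Phi\otimes G$. By (2.2), $\|G\|\le2\|Wu\|$, and hence $\|F\|\le4\|Wu\|$. Lemma 5.4 gives $\int_0^t\|G\|\le2\varepsilon_N(t)$.

The orbitals $\psi_i(t)=e^{ith}\varphi_i(t)$ are orthonormal and absolutely continuous, with $\|\partial_t\psi_i\|=\sqrt N\|G_i\|$. Wedging a vector with orthonormal vectors does not increase its norm, so $\|\partial_t\psi_I\|\le\sqrt N\sum_{i\in I}\|G_i\|$. Each index lies in a fraction $p/N$ of the sets $I$. By (3.1), therefore,
$$
\big\|\tilde\Gamma_N^{(p)}(t)-\Gamma^{(p)}_{\rm free}(t)\big\|_1\le2\binom Np^{-1}\sum_{|I|=p}\|\psi_I(t)-\psi_I(0)\|\le\frac{2p}{\sqrt N}\int_0^t\sum_i\|G_i\|\le2p\int_0^t\|G\|.\qquad∎
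$$

### 5.5. Conclusion of the proof

Adding Lemmas 5.5 and 5.6 gives Theorem 4.2. The difference in Theorem 4.1 equals
$$
\frac{p!}{N^p}\binom Np\operatorname{Tr}\Big[a\big(\Gamma_N^{(p)}(t)-\tilde\Gamma_N^{(p)}(t)\big)\Big].
$$
The prefactor is at most one, so Theorem 4.1 follows from Theorem 4.2. ∎

## Appendix A. The Cauchy problem

For paths solving $i\partial_t\Phi=h\Phi+F$ on $[0,T]$, set $\|\Phi\|_T=\|\Phi(0)\|+\int_0^T\|F\|$. This norm is complete and dominates $\sup_t\|\Phi(t)\|$. Applying (5.2) to $\Phi'\otimes\Phi''$ and using (2.2), we get
$$
\int_0^T\|\mathcal G(\Phi,\Phi',\Phi'')\|\le6c\sqrt T\,\|\Phi\|_T\|\Phi'\|_T\|\Phi''\|_T.
$$
The contraction principle gives a unique solution of (2.1), continuous in the data, up to a time depending only on $\|\Phi(0)\|$.

With $E$ the exchange of $x_1$ and $x_2$, the matrix
$$
\langle\Phi_k,G_i\rangle=\sum_j\big\langle\Phi_k\otimes\Phi_j,\,W(1-E)\,\Phi_i\otimes\Phi_j\big\rangle
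$$
is Hermitian for almost every $t$. Hence all $\langle\Phi_k,\Phi_i\rangle$ are conserved, and the solution is global. It is continuous in $L^2$ and solves the integral form of (1.1), so it is the solution considered in [7].

## Appendix B. General potentials

It is remarked in [7] that the results extend to $h=-\Delta+v$, where $v,w\in L^\infty+L^3_w$ are real and $w$ is even. If $w$ does not decay, there is no reason for the limit to be free. We therefore subtract the mean field before running the argument of Lemma 5.5. The quantity $\|Q_2\Psi_N\|^2$ used below is the counting functional of [14], and the use of Strichartz estimates alongside it goes back to [12].

**Proposition B.1.** *For such $v$ and $w$, and for $|t|\le T$,*
$$
\|\Gamma_N^{(p)}(t)-\tilde\Gamma_N^{(p)}(t)\|_1\le CN^{-1/2},
$$
*where $C$ depends only on $p,T,v,w$. In particular, Theorem 4.1 remains true.*

*Proof.* We use the endpoint estimate of Keel and Tao [11] in its Lorentz form,
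$$
\|e^{it\Delta}\psi\|_{L^2(\mathbb R;L^{6,2}(\mathbb R^3))}\le C\|\psi\|.
$$
Put $g=|v|+|w|$ and
$$
m(\psi)=\sup_y\|g(\cdot-y)\psi\|,\qquad n(u)=\|v(x_1)u\|+\|v(x_2)u\|+\|Wu\|,
$$
for $\psi\in\mathcal H\otimes\mathcal K$ and $u\in\mathcal H^{\otimes2}\otimes\mathcal K$. Let $\psi$ and $u$ solve the Schrödinger equation without potentials, with source $F$. Hölder's inequality in Lorentz spaces, summation over components, and Minkowski's inequality give, for $t\le T$,
$$
\|m(\psi)\|_{L^2(0,t)}\le C\Big(\|\psi(0)\|+\int_0^t\|F\|\Big),\qquad\|n(u)\|_{L^2(0,t)}\le C\Big(\|u(0)\|+\int_0^t\|F\|\Big).\tag{B.1}
$$
For the second bound, take $x_1$, $x_2$ or $x_1-x_2$ as the distinguished variable.

With (B.1) in place of (5.2), and $v\Phi$ counted as part of the source, Appendix A applies unchanged. By continuity in the data, we may take the initial orbitals in $H^2$.

*Step 1: the mean field.* Let $k(t)=m(\Phi(t))$. From now on $\gamma$ is the marginal of $\Phi(t)$, and $\rho(x)=\gamma(x;x)$. Equation (1.1) reads $i\partial_t\varphi_i=(h+V)\varphi_i$, where $V=w*\rho-Z$ and $Z$ has kernel $w(x-y)\gamma(x;y)$. Cauchy-Schwarz gives $|w*\rho|\le k$ and $\|Z\|_2\le k$. Thus $\|(v+V)\Phi\|\le3k$, and (B.1) with Lemma 5.3 yields
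$$
\|k\|_{L^2(0,T)}\le C.\tag{B.2}
$$
Since $\|V\|\le2k$ is integrable, $h+V(t)$ generates a unitary propagator $U(t)$, and $\varphi_i(t)=U(t)\varphi_i$.

*Step 2: fluctuations.* Set $P=N\gamma$, $Q=1-P$, and $D_i=\frac1N\sum_{j\ne i}W_{ij}-V_i$. Writing $\Psi=\Psi_N(t)$, we claim that
$$
\|D_1\Psi\|\le\|WQ_2\Psi\|+k\|Q_2\Psi\|+3kN^{-1/2}.\tag{B.3}
$$
Decompose
$$
D_1=\frac1N\sum_{j\ge2}W_{1j}Q_j+Z_1+\Big(\frac1N\sum_{j\ge2}W_{1j}P_j-(w*\rho)(x_1)\Big).
$$
The first term contributes at most $\|WQ_2\Psi\|$. The second contributes at most $kN^{-1/2}$, because $\Gamma_N^{(1)}\le1/N$.

For the third, fix $x_1=y$, and let $\chi=\Psi(y,\cdot)$ and $B=w(y-\cdot)P$. Then $\|B\|_2^2\le Nk^2$, and the term acts on $\chi$ as $Y/N$, where $Y=\sum_{j\geq2}B_j-\operatorname{Tr}B$. In terms of fermionic creation and annihilation operators, the anticommutation relations give
$$
Y^*=-\sum_ia(B\varphi_i)\,a^*(\varphi_i),\qquad[Y^*,Y]=\sum_{j\ge2}[B^*,B]_j\le\|B\|_2^2.
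$$
Since $\|a(f)\|=\|f\|$, it follows that
$$
\|Y\chi\|^2\le\|B\|_2^2\Big(\|\chi\|^2+\sum_i\|a^*(\varphi_i)\chi\|^2\Big)=\|B\|_2^2\big(2\|\chi\|^2+(N-1)\|Q_2\chi\|^2\big).
$$
Integrating over $y$ proves (B.3).

*Step 3: closing the estimate.* The vector $u_p$ of Lemma 5.5 now solves
$$
i\partial_tu_p=\sum_{i\le p}(h_i+V_i)u_p+F_p,\qquad F_p=e^{itH_p'}\Big(\sum_{i\le p}D_i-\frac1N\sum_{i<j\le p}W_{ij}\Big)\Psi.
$$
Define
$$
f=n(Q_2\Psi)+k\|Q_2\Psi\|+kN^{-1/2}.
$$
We have $\|v(x_2)P_2\Psi\|\le\sqrt Nk$ and $\|WP_2\Psi\|\le\sqrt Nk$. Together with $\Psi\in C([0,T];H^2)$, this shows that $f$ is integrable. Together with (B.3), it shows that $\|F_p\|\le Cf$.

Since $Q(t)=U(t)Q(0)U(t)^*$, the vector $q=Q_2u_2$ solves the same equation as $u_2$, with source $Q_2F_2$ and $q(0)=0$. Hence
$$
\|Q_2\Psi(t)\|=\|q(t)\|\le C\int_0^tf.
$$
Now move the terms containing $v$ and $V$ into the source of $q$. Their total norm is at most $4f$, and $n(q)=n(Q_2\Psi)$. By (B.1) and (B.2),
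$$
\|f\|_{L^2(0,t)}\le C\Big(N^{-1/2}+\int_0^tf\Big).
$$
Lemma 5.3 gives $\int_0^Tf\le CN^{-1/2}$, so that
$$
\big\|u_p(t)-(U(t)^{\otimes p}\otimes1)\,u_p(0)\big\|\le CN^{-1/2}.
$$
The marginals of these two vectors are $\Gamma_N^{(p)}(t)$ and $\tilde\Gamma_N^{(p)}(t)$. ∎

## References

1. V. Bach, S. Breteaux, S. Petrat, P. Pickl, T. Tzaneteas, *Kinetic energy estimates for the accuracy of the time-dependent Hartree-Fock approximation with Coulomb interaction*, J. Math. Pures Appl. 105 (2016); arXiv:1403.1488.
2. C. Bardos, F. Golse, A. Gottlieb, N. Mauser, *Mean field dynamics of fermions and the time-dependent Hartree-Fock equation*, J. Math. Pures Appl. 82 (2003).
3. M. Beceanu, W. Schlag, *Structure formulas for wave operators*, arXiv:1612.07304.
4. D. Beltran, L. Vega, *Bilinear identities involving the $k$-plane transform and Fourier extension operators*, arXiv:1907.11456.
5. A. Elgart, L. Erdős, B. Schlein, H.-T. Yau, *Nonlinear Hartree equation as the mean field limit of weakly coupled fermions*, J. Math. Pures Appl. 83 (2004); arXiv:math-ph/0311043.
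6. R. Frank, M. Lewin, E. Lieb, R. Seiringer, *Strichartz inequality for orthonormal functions*, J. Eur. Math. Soc. 16 (2014).
7. J. Fröhlich, A. Knowles, *A microscopic derivation of the time-dependent Hartree-Fock equation with Coulomb two-body interaction*, J. Stat. Phys. 145 (2011); arXiv:0810.4282.
8. J. Fröhlich, A. Knowles, S. Schwarz, *On the mean-field limit of bosons with Coulomb two-body interaction*, Comm. Math. Phys. 288 (2009); arXiv:0805.4299.
9. R. Iorio, M. O'Carroll, *Asymptotic completeness for multi-particle Schroedinger Hamiltonians with weak potentials*, Comm. Math. Phys. 27 (1972).
10. T. Kato, K. Yajima, *Some examples of smooth operators and the associated smoothing effect*, Rev. Math. Phys. 1 (1989).
11. M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998).
12. A. Knowles, P. Pickl, *Mean-field dynamics: singular potentials and rate of convergence*, Comm. Math. Phys. 298 (2010); arXiv:0907.4313.
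13. T. Ozawa, Y. Tsutsumi, *Space-time estimates for null gauge forms and nonlinear Schrödinger equations*, Differential Integral Equations 11 (1998).
14. S. Petrat, P. Pickl, *A new method and a new scaling for deriving fermionic mean-field dynamics*, Math. Phys. Anal. Geom. 19 (2016); arXiv:1409.0480.
15. F. Planchon, L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009).
16. M. Porta, S. Rademacher, C. Saffirio, B. Schlein, *Mean field evolution of fermions with Coulomb interaction*, arXiv:1608.05268.
17. B. Simon, *Best constants in some operator smoothness estimates*, J. Funct. Anal. 107 (1992).
18. S. Zagatti, *The Cauchy problem for Hartree-Fock time-dependent equations*, Ann. Inst. H. Poincaré Phys. Théor. 56 (1992), 357–374.
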